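\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Morales--Pacifico criterion for robustness of attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transitivity of a singular-hyperbolic attractor may be lost under a small perturbation of the flow. Morales and Pacifico proved that on compact $3$-manifolds this does not happen if the attractor has a single singularity and its closed orbits remain dense after every small $C^r$ perturbation. We give a short proof of their theorem for all $r\geq 1$. Failure of transitivity produces two disjoint invariant open sets made of strong stable leaves. A minimum argument shows that both meet the stable manifold of the singularity. They are then the two sides of a $C^1$ surface near an unstable separatrix, and pushing the flow across that surface creates a wandering point.
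\end{abstract}

\section{Introduction}

When does an attractor remain transitive after a small perturbation of the flow? Hyperbolic attractors always do, but attractors with singularities need not. Morales and Pacifico \cite{MP} found a sufficient condition in dimension three which is valid in every $C^r$ topology. The purpose of this paper is to prove their result in a simpler way. We begin with the definitions needed to state it.

Throughout, $M$ is a compact boundaryless $3$-manifold, $X$ is a $C^r$ vector field on $M$ with $r\geq1$, and $X_t$ is its flow. A {\em closed orbit} is a periodic orbit or a singularity. A compact invariant set $\Lambda$ is {\em transitive} if it is the $\omega$-limit set of one of its points, and {\em attracting} if $\Lambda=\cap_{t>0}X_t(U)$ for a neighborhood $U$ of $\Lambda$. A set with both properties is an {\em attractor}.

\begin{defi}
An attractor of $X$ is {\em $C^r$ robust} if, for some neighborhood $U$ of it and all $Y$ in a $C^r$ neighborhood of $X$, the set $\cap_{t>0}Y_t(U)$ is transitive for $Y$.
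\end{defi}

The attractors we consider belong to the following class, introduced by Morales, Pacifico and Pujals (see \cite{MPP}).

\begin{defi}
A compact invariant set $\Lambda$ is {\em singular-hyperbolic} if it contains singularities, each of them hyperbolic, and there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$ into nonzero subbundles and constants $K,\lambda>0$ such that, for $x\in\Lambda$ and $t>0$,
\begin{enumerate}
\item $\|DX_t/E^s_x\|\leq Ke^{-\lambda t}$;
\item $\|DX_t/E^s_x\|\cdot\|DX_{-t}/E^c_{X_t(x)}\|\leq Ke^{-\lambda t}$;
\item $|\det(DX_t/E^c_x)|\geq K^{-1}e^{\lambda t}$.
\end{enumerate}
\end{defi}

The geometric Lorenz attractor \cite{GW} is singular-hyperbolic and robust. Other singular-hyperbolic attractors are not robust, even with one singularity \cite{MPu}. The extra hypothesis of \cite{MP} is this.

\begin{defi}
\label{critical}
An attractor of $X$ is {\em $C^r$ critically-robust} if, for some neighborhood $U$ of it and all $Y$ in a $C^r$ neighborhood of $X$, the set $\cap_{t>0}Y_t(U)$ lies in the closure of the union of the closed orbits of $Y$.
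\end{defi}

\begin{maintheorem}[Morales--Pacifico]
\label{thA}
Let $\Lambda$ be a singular-hyperbolic attractor of a $C^r$ flow on a compact $3$-manifold, $r\geq 1$. If $\Lambda$ has exactly one singularity and is $C^r$ critically-robust, then it is $C^r$ robust.
\end{maintheorem}

The only earlier proof we know is that of \cite{MP}. It rests on a description, taken from \cite{MP2} (see also \cite{MP3}), of the non-transitive attracting sets with dense closed orbits and one singularity $\sigma$. Bowen's theory of one-dimensional hyperbolic sets is used to show that each unstable separatrix of $\sigma$ converges to a periodic orbit with positive expanding eigenvalue. The closures of the two halves of the unstable manifold of that orbit are then shown to be homoclinic classes. This information serves to control a perturbation near the separatrix.

We keep from \cite{MP} the reduction of Theorem \ref{thA} to Theorem \ref{wander} below and the idea of pushing the flow near a separatrix. We dispense with the description. The push is controlled instead by two disjoint invariant {\em open subsets of $M$}, and disjointness alone determines their shape near the separatrix. We never need to know where the separatrix goes. Homoclinic classes, dimension theory, Bowen's theory, singular cross-sections and the Strong $\lambda$-lemma are not used.

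The proof in \cite{MP} also takes as known, by the methods of \cite{MP1}, that the unstable manifold of each periodic orbit meets $W^s_X(\sigma)$ (see \cite[Lemma 2.5]{MP2}). We prove this directly in Proposition \ref{meets}, by minimizing a function along periodic orbits. There distances are compared with the speed of the flow, an idea that goes back to Liao (see \cite{WW}). We quote only the strong stable foliation and textbook facts.

Among later works, Crovisier and Yang \cite{CY} proved robust transitivity of singular-hyperbolic attractors for a $C^1$ open and dense set of flows. That result does not contain Theorem \ref{thA}, where the flow is prescribed and $r$ is arbitrary. Two invariant regions separated by stable manifolds, as in our proof, can be seen in the explicit models of Barros, Bonatti and Pacifico \cite{BBP}.

Section 2 constructs the two open sets and shows that they meet $W^s_X(\sigma)$. Section 3 contains the perturbation and the proof of Theorem \ref{thA}.

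\section{Saturated open sets}

In this section $\Lambda$ is a connected singular-hyperbolic attracting set of $X$ whose closed orbits are dense in it and which has exactly one singularity $\sigma$. We write $Cl(B)$ for the closure of $B$, and $W^u_X(p)$ for the unstable manifold of the orbit of a periodic point $p$.

We first collect some well known remarks (compare \cite{MPP}). Being attracting, $\Lambda$ contains the unstable manifolds of its closed orbits. Volume expansion gives $W^u_X(\sigma)\neq\{\sigma\}$, so $\sigma$ is not isolated in $\Lambda$ and the periodic points are dense in $\Lambda$.

If $p\in\Lambda$ has period $T$, the $E^s$-component of $X(p)$ is fixed by $DX_T$ and therefore vanishes. By density,
$$
X(x)\in E^c_x\qquad\mbox{for all }x\in\Lambda .
$$
As $X(p)$ is not expanded, $\dim E^c=2$ and $\dim E^s=1$. The orbit of $p$ is thus a hyperbolic saddle. The surface $W^u_X(p)$ is transverse to $E^s$ near that orbit, and so everywhere by invariance.

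Since periodic orbits accumulate on $\sigma$, some regular orbit of $\Lambda$ lies in $W^s_X(\sigma)$. It is tangent to $E^c$, so $W^s_X(\sigma)$ is not a curve tangent to $E^s_\sigma$. Hence $A=DX(\sigma)$ has an eigenvalue of negative real part on $E^c_\sigma$. The trace of $A/E^c_\sigma$ is positive, so
\begin{equation}
\label{eigen}
\mbox{the eigenvalues of $A/E^c_\sigma$ are $-\mu$ and $\nu$, with }0<\mu<\nu .
\end{equation}
In particular $W^s_X(\sigma)$ is a surface and $W^u_X(\sigma)$ is a curve.

The {\em basin} of $\Lambda$ is the open invariant set of points whose positive orbits converge to $\Lambda$. We use the strong stable foliation in the following form.

\begin{quote}
{\em The bundle $E^s$ extends to a continuous line field on the basin, tangent to a topological foliation with $C^1$ leaves. The flow carries leaves to leaves, and $\dist(X_t(x),X_t(y))\to0$ as $t\to\infty$ if $x,y$ lie in the same leaf.}
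\end{quote}

This holds for all partially hyperbolic attracting sets of $C^1$ flows. See \cite{HPS} and \cite[Proposition 3.2 and Theorem 4.1]{AM}, where the foliation is built in a neighborhood of $\Lambda$; the negative flow spreads it over the basin. The word {\em leaf} always refers to this foliation.

\begin{defi}
A subset of the basin is {\em saturated} if it is invariant under $X_t$ for all $t\in\mathbb R$ and is a union of leaves.
\end{defi}

For instance, $W^s_X(\sigma)$ is saturated. In the next proof a periodic point is used as in \cite[Lemma 3.3]{MP2}.

\begin{lemma}
\label{two}
If $\Lambda$ is not transitive, there are periodic points $p^+,p^-\in\Lambda$ such that the unions $B^\pm$ of the leaves meeting $W^u_X(p^\pm)$ are disjoint saturated open sets.
\end{lemma}

\begin{proof}
There are two disjoint nonempty invariant sets $G^+,G^-\subset\Lambda$ which are open in $\Lambda$. Otherwise $\cup_{t\in\mathbb R}X_t(V)$ would be dense in $\Lambda$ for each nonempty relatively open $V\subset\Lambda$. Its periodic points belong to $\cup_{t>n}X_{-t}(V)$ for every $n$, so these open sets would be dense too. Letting $V$ run over a countable base, Baire's theorem would make $\Lambda$ transitive.

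Choose periodic points $p^\pm\in G^\pm$. Every negative orbit in $W^u_X(p^\pm)$ enters $G^\pm$, so $W^u_X(p^\pm)\subset G^\pm$. The sets $B^\pm$ are saturated, and they are open because $W^u_X(p^\pm)$ is transverse to the leaves.

If $B^+$ met $G^-$, the intersection would be open in $\Lambda$ and would contain a periodic point $z$. The leaf of $z$ contains a point $y\in W^u_X(p^+)\subset G^+$. The positive orbit of $y$ accumulates on $z$ and so enters $G^-$, which is absurd. Thus $B^+$ misses $G^-$. In particular no leaf meets both $W^u_X(p^+)$ and $W^u_X(p^-)$.
\end{proof}

\begin{prop}
\label{meets}
A saturated open set $B$ which meets $\Lambda$ also meets $W^s_X(\sigma)$.
\end{prop}

\begin{proof}
Suppose that the closed set $F=M\setminus B$ contains $W^s_X(\sigma)$, and define
$$
\rho(x)=\dist(x,F)\,\|X(x)\| .
$$
We shall see that $\rho$, where it is small, decreases along negative orbits as areas in $E^c$ do. This is impossible at a point minimizing $\rho$ on a periodic orbit.

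The connected set $\Lambda$ meets both $B$ and $F$, so $\Lambda\cap B$ accumulates on $F$. Hence there are periodic points $x_n\in\Lambda\cap B$ with $\rho(x_n)\to0$. Moving $x_n$ along its orbit, we can assume that
\begin{equation}
\label{min}
0<\rho(x_n)\leq\rho(X_{-t}(x_n))\qquad\mbox{for all }t .
\end{equation}
Put $d_n=\dist(x_n,F)$ and $s_n=\|X(x_n)\|$. After passing to a subsequence, $x_n\to x\in\Lambda$ and $X(x_n)/s_n$ converges to a unit vector $u\in E^c_x$. We compute in exponential charts centered at $x$ and at $X_{-t}(x)$. Limits are taken as $n\to\infty$ with $t>0$ fixed.

\medskip
\noindent{\em Step 1: $d_n/s_n\to0$.}
We have $d_n/s_n=\rho(x_n)/s_n^2$, so this is clear if $x\neq\sigma$. Let $x=\sigma$. As $X(y)=Ay+o(\|y\|)$ with $A$ invertible, $x_n/s_n\to A^{-1}u\in E^c_\sigma$. Therefore
$$
X_{-t}(x_n)/s_n\to w_t:=e^{-tA}A^{-1}u .
$$
Using (\ref{min}), the inclusion $W^s_X(\sigma)\subset F$ and (\ref{eigen}), in this order, we get
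\begin{align*}
\limsup\frac{d_n}{s_n}
&\leq\limsup\frac{\rho(X_{-t}(x_n))}{s_n^2}\\
&\leq\dist\big(w_t,T_\sigma W^s_X(\sigma)\big)\,\|Aw_t\|
\leq Ce^{-\nu t}e^{\mu t},
\end{align*}
with $C$ independent of $t$. Since $\mu<\nu$ and $t$ is arbitrary, Step 1 follows. In particular $d_n\to0$.

\medskip
\noindent{\em Step 2: contradiction with (\ref{min}).}
Take $y_n\in F$ at distance $d_n$ from $x_n$. Along a subsequence, $(y_n-x_n)/d_n$ converges to a vector $v^s+v^c\in E^s_x\oplus E^c_x$. Fix $t>0$ and write $D=DX_{-t}(x)$ and $x_n'=X_{-t}(x_n)$. Since $X_{-t}$ is $C^1$ and preserves $X$,
$$
X_{-t}(y_n)=x_n'+d_n\big(Dv^s+Dv^c+o(1)\big),\qquad
X(x_n')=s_n\big(Du+o(1)\big).
$$
We move the point $X_{-t}(y_n)\in F$ first along its leaf and then along the flow. It stays in $F$ because $B$ is saturated.

The leaves are tangent to a continuous line field and $Dv^s\in E^s_{X_{-t}(x)}$. So a leaf arc of length $d_n\|Dv^s\|$, in the appropriate direction, leads to a point
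$$
z_n=x_n'+d_n\big(Dv^c+o(1)\big)\in F .
$$
The field $X$ is Lipschitz and $d_n=o(s_n)$, so $X=s_n(Du+o(1))$ uniformly on balls of radius $O(d_n)$ about $x_n'$. For any fixed $\tau\in\mathbb R$, flowing $z_n$ for time $\tau d_n/s_n$ thus gives a point
$$
x_n'+d_n\big(Dv^c+\tau Du+o(1)\big)\in F .
$$
Together with (\ref{min}) this yields
$$
1\leq\limsup\frac{\rho(x_n')}{d_ns_n}\leq\|Du\|\,\min_{\tau\in\mathbb R}\|Dv^c+\tau Du\| .
$$
The right-hand side is the area of the parallelogram spanned by $Du$ and $Dv^c$. As $u,v^c\in E^c_x$, it is at most $Ke^{-\lambda t}\|v^c\|$. The vector $v^c$ does not depend on $t$, so a large $t$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thA}}

We denote by $\Omega(Y)$ the nonwandering set of a flow $Y$. Thus $x\notin\Omega(Y)$ when $x$ has a neighborhood $V$ with $Y_t(V)\cap V=\emptyset$ for all large $t$. The set $\Omega(Y)$ is closed and contains the closed orbits.

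A {\em trapping block} of an attracting set $\Lambda$ is a compact neighborhood $U$ with $\cap_{t>0}X_t(U)=\Lambda$, having a smooth boundary along which $X$ points strictly inward. Sublevel sets of a smooth Lyapunov function provide arbitrarily small trapping blocks \cite{C,W}. If $Y$ is close to $X$, then $U$ is also a trapping block of the attracting set
$$
\Lambda(Y)=\cap_{t>0}Y_t(U)
$$
of $Y$. As in \cite{MP}, Theorem \ref{thA} is deduced from a perturbation result.

\begin{thm}
\label{wander}
Let $\Lambda$ be a singular-hyperbolic attracting set of $X$ with trapping block $U$. Assume that
\begin{enumerate}
\item $\Lambda$ is connected;
\item the closed orbits in $\Lambda$ form a dense subset of it;
\item $\Lambda$ contains exactly one singularity $\sigma$;
\item $\Lambda$ is not transitive.
\end{enumerate}
Then $X$ is a $C^r$ limit of vector fields $Y$ with $\Lambda(Y)\not\subset\Omega(Y)$.
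\end{thm}

Assume (1)--(4), and let $p^\pm$ and $B^\pm$ be given by Lemma \ref{two}. By Proposition \ref{meets}, both $B^+$ and $B^-$ meet $W^s_X(\sigma)$. This determines them near a point of $W^u_X(\sigma)$. The two paths in the proof below play the role of the intervals $I^\pm$ of \cite{MP}, but only their continuity matters.

\begin{lemma}
\label{wall}
There are a point $a\in W^u_X(\sigma)\setminus\{\sigma\}$, a $C^1$ surface $L$ through $a$ tangent to $X$, and arbitrarily small open neighborhoods $N$ of $a$ such that the components of $N\setminus L$ are $N\cap B^+$ and $N\cap B^-$, one on each side of $L$.
\end{lemma}

\begin{proof}
By the Grobman--Hartman Theorem \cite{dMP}, the flow near $\sigma$ is topologically conjugate to $(\xi,z)\mapsto(e^t\xi,e^{-t}z)$ on the region $|\xi|,\|z\|<2$ of $\mathbb R\times\mathbb R^2$. Let $a=(1,0)$. The open invariant set $B^\pm$ contains a point $(0,z^\pm)$. For all small $\xi>0$ it then contains $(\xi,z^\pm)$, and so also $(1,\xi z^\pm)$. Hence each of $B^+$ and $B^-$ contains a continuous path converging to $a$. As they are open and disjoint, neither contains $a$.

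Since $a\in\Lambda$ is regular, $X(a)\notin E^s_a$. Choose a smooth arc $c$ with $c(0)=a$ and $c'(0)\notin E^s_a\oplus\mathbb RX(a)$. For small $s,t$ the points $X_t(c(s))$ form a $C^1$ surface transverse to the leaves. The local leaf of a point $x$ near $a$ crosses it at a single point $X_t(c(s))$, which depends continuously on $x$. Put $f(x)=s$. By saturation,
$$
x\in B^\pm\iff c(f(x))\in B^\pm .
$$
The function $f$ maps the final portions of the two paths to intervals which accumulate on $0$, do not contain $0$, and are disjoint. They lie therefore on opposite sides of $0$. Reversing $c$ if necessary, we obtain
$$
B^+=\{f>0\}\quad\mbox{and}\quad B^-=\{f<0\}\qquad\mbox{near }a .
$$
Near $a$ the set $\{f=0\}$ is the $C^1$ surface $L$ swept out by the local leaf of $a$ under the flow for small times. Take any small $N$ which $L$ cuts into two connected sides. On each side $f$ has a constant sign, and both signs occur because $f(c(s))=s$.
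\end{proof}

We can now define the perturbation. Take $N$ so small that it misses $\sigma$ and the orbit of $p^-$, and carries a smooth vector field $Z$ which is transverse to $L$ and points into $B^+$ along $L$. A constant field in a smooth chart will do. Let $\varphi\geq0$ be a smooth function on $M$ with compact support in $N$ and $\varphi(a)>0$. For $\epsilon>0$ set
$$
Y=X+\epsilon\varphi Z .
$$
Then $Y\to X$ in the $C^r$ topology as $\epsilon\to0$. Moreover $Y=X$ near $\sigma$ and near the orbit of $p^-$. The sets $B^\pm$ remain those defined by $X$.

\begin{lemma}
\label{push}
The flow of $Y$ has the following properties.
\begin{enumerate}
\item $Y_t(B^+)\subset B^+$ for all $t\geq0$.
\item $W^u_Y(\sigma)\cap B^+\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a positive $Y$-orbit starting in $B^+$ leaves it, and let $y$ be its first point outside $B^+$. Since $B^+$ is $X$-invariant, $y$ lies in the support of $\varphi$, and so $y\in L\cap N$. For $\eta>0$ the field $Y+\eta Z$ on $N$ crosses $L$ transversally from $B^-$ to $B^+$. Hence the negative orbit of $y$ under this field avoids $B^+$ as long as it stays in $N$. Letting $\eta\to0$, we find that a short arc of the negative $Y$-orbit of $y$ avoids the open set $B^+$. This contradicts the choice of $y$ and proves (1).

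Choose $b$ on the negative $X$-orbit of $a$ such that the negative $X$-orbit of $b$ misses the support of $\varphi$. Then $b\in W^u_Y(\sigma)$. Also $b\in Cl(B^+)$, since this set is $X$-invariant and contains $a$. By (1) the positive $Y$-orbit of $b$ stays in $Cl(B^+)$. It contains a point $y$ with $\varphi(y)>0$, for otherwise it would be an $X$-orbit and would contain $a$. Either $y\in B^+$, or $y\in L$ and $Y(y)$ points strictly into $B^+$. In both cases (2) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{wander}:}
The set $W^s_X(\sigma)$ is a union of leaves and meets $B^-$, so it meets $W^u_X(p^-)$. The intersection is transverse, because $W^u_X(p^-)$ is transverse to the leaves. Compact parts of these manifolds depend continuously on the vector field in the $C^1$ topology. So, for small $\epsilon$, the manifolds $W^u_Y(p^-)$ and $W^s_Y(\sigma)$ still have a transverse intersection.

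By the Inclination Lemma \cite{dMP}, the positive orbit of an arc crossing $W^s_Y(\sigma)$ transversally accumulates on all of $W^u_Y(\sigma)$. Lemma \ref{push}(2) then shows that $W^u_Y(p^-)$ meets the open set $B^+$. Every negative $Y$-orbit in $W^u_Y(p^-)$ enters $B^-$, which is a neighborhood of $p^-$. Hence there are $x\in W^u_Y(p^-)\subset\Lambda(Y)$ and $T>0$ such that $x$ belongs to the open set
$$
V=B^-\cap Y_{-T}(B^+).
$$
For $t\geq T$, Lemma \ref{push}(1) gives $Y_t(V)\subset B^+$, and so $Y_t(V)\cap V=\emptyset$. Thus $x\notin\Omega(Y)$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thA}:}
The transitive set $\Lambda$ is connected, so it has a connected trapping block $U$ inside the neighborhood given by Definition \ref{critical}. Singular hyperbolicity persists under $C^1$ perturbations, by the usual cone field argument. So there is a $C^r$ open neighborhood $\mathcal U$ of $X$ such that, for each $Y\in\mathcal U$, the set $\Lambda(Y)$ has $U$ as a trapping block, is singular-hyperbolic with exactly one singularity, and lies in the closure of the closed orbits of $Y$. In particular,
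\begin{equation}
\label{omega}
\Lambda(Y)\subset\Omega(Y)\qquad\mbox{for all }Y\in\mathcal U .
\end{equation}

Fix $Y\in\mathcal U$. The set $\Lambda(Y)$ is connected, being a nested intersection of compact connected sets. A closed orbit of $Y$ which meets $U$ is contained in $\Lambda(Y)$, so the closed orbits in $\Lambda(Y)$ are dense in it. Thus $\Lambda(Y)$ satisfies (1)--(3) of Theorem \ref{wander}. If it were not transitive, that theorem would give $Y'\in\mathcal U$ with $\Lambda(Y')\not\subset\Omega(Y')$, contrary to (\ref{omega}). Hence $\Lambda(Y)$ is transitive for every $Y\in\mathcal U$.
\qed

\end{document}
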